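\documentclass[reqno,12pt]{article}
\usepackage{amsmath,amsthm,amssymb,a4wide}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\cD}{\mathcal D}
\newcommand{\cK}{\mathcal K}
\newcommand{\cO}{\mathcal O}
\newcommand{\ph}{\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\wt}{\widetilde}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\begin{document}
\title{A Full Large Deviation Principle\\ in Mean Field Quantum Dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the Schr\"odinger evolution of $N$ bosons in $\R^3$ with a smooth mean field pair interaction, starting from a product state $\ph^{\otimes N}$. We prove that averages of commuting bounded one-particle observables satisfy a full large deviation principle as $N\to\infty$. The result holds for almost every $\ph$ with respect to a Gaussian measure, for every time, and for all but countably many values of the coupling constant. No smallness is required of the time, the interaction or the deviation. In particular, the empirical measure of the positions obeys a Sanov-type theorem. The main difficulty is to exclude destructive interference between exponentially small amplitudes. We show that such interference does destroy the large deviation principle in a two-mode mean field model.
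\end{abstract}

\section{Introduction}

Mean field theory predicts the outcome of macroscopic measurements on a weakly interacting Bose gas. This paper concerns the probability that a measurement contradicts the prediction.

\medskip

{\it Mean field dynamics.} On the bosonic space $L^2_s(\R^{3N})$, let
\begin{equation}\label{eq:H}
H_N=\sum_{j=1}^N-\Delta_{x_j}+\frac gN\sum_{i<j}V(x_i-x_j),\qquad \psi_{N,t}=e^{-itH_N}\ph^{\otimes N},
\end{equation}
with $g>0$ and $\|\ph\|=1$. The potential $V(x)=\int\widehat V(q)e^{iq\cdot x}dq$ is real and even. We assume that, for some $\beta\in(0,1]$ and $C>0$,
\begin{equation}\label{eq:V}
|\widehat V(q)|+|\nabla\widehat V(q)|\le Ce^{-|q|^\beta}.
\end{equation}
This includes Gaussians and compactly supported Gevrey functions, of any sign. The reduced densities of $\psi_{N,t}$ approach those of $\ph_t^{\otimes N}$, where $\ph_t$ solves the Hartree equation $i\partial_t\ph_t=-\Delta\ph_t+g(V*|\ph_t|^2)\ph_t$; see \cite{Sp,RoS}.

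\medskip

{\it Central limit theorems.} Let $O=(O_1,\dots,O_d)$ be commuting bounded self-adjoint operators on $L^2(\R^3)$, and let $O^{(j)}$ denote their action on particle $j$. By the spectral theorem, the state $\psi_{N,t}$ turns
\[
\cO_N=\frac1N\sum_{j=1}^NO^{(j)}
\]
into a random vector. We write $\P_{N,t}$ for the corresponding probability. This vector concentrates at $\la\ph_t,O\ph_t\ra$. Its fluctuations on the scale $N^{-1/2}$ are Gaussian, as shown by Ben Arous, Kirkpatrick and Schlein \cite{BKS} for one observable, and by Buchholz, Saffirio and Schlein \cite{BSS} for several, with a rate of convergence.

\medskip

{\it Large deviations.} The next question concerns deviations of order one. Kirkpatrick, Rademacher and Schlein \cite{KRS} proved an exponential upper bound. Rademacher and Seiringer \cite{RaS} extended it to singular potentials and added a lower bound. For $d=1$, regular $O$ and $0\le x\le x_0(t)$, they showed that all limit points of
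\begin{equation}\label{eq:tail}
\frac1N\log\P_{N,t}\big(\cO_N>\la\ph_t,O\ph_t\ra+x\big)
\end{equation}
are within $C_tx^{5/2}$ of the Gaussian prediction. Here $x_0(t)$ is doubly exponentially small in $t$. Exponential bounds on the number of excitations were obtained in \cite{GRD}. These works leave open whether (\ref{eq:tail}) has a limit, and thus whether a large deviation principle holds.

\medskip

{\it Interference.} Far from the mean, this question has a feature with no classical counterpart. The probability is the squared norm of a sum of amplitudes, and these can cancel in a way that depends on $N$. In Appendix \ref{app} we give a two-mode mean field model in which a macroscopic event has probability zero for all odd $N$, and probability at least $e^{-CN}$ for infinitely many even $N$. The mean field structure alone therefore does not imply a large deviation principle. We prove that, for (\ref{eq:H}), such cancellations are absent for typical data.

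\medskip

{\it Typical initial data.} Let $\mathsf h=-\Delta+|x|^2$, with an orthonormal eigenbasis $(\mathsf e_n)$, and let $(\mathsf g_n)$ be independent standard complex Gaussians. For an integer $m\ge10$, we denote by $\mu_m$ the law of
\begin{equation}\label{eq:data}
\ph=\frac{\Phi}{\|\Phi\|},\qquad \Phi=\sum_n\mathsf g_n\,\mathsf h^{-m}\mathsf e_n .
\end{equation}
Almost surely $\ph$ belongs to the domain of $\mathsf h^{m-2}$, so its smoothness and decay can be made as high as we wish. Our main result is the following.

\begin{thm}\label{thm:main}
For $\mu_m$-almost every $\ph$ the following holds. For every $V$ satisfying (\ref{eq:V}) and every $t>0$ there is an at most countable set $\mathcal C\subset(0,\infty)$ such that, for every $g\in(0,\infty)\setminus\mathcal C$, every $d$, and all commuting bounded self-adjoint operators $O_1,\dots,O_d$, the vector $\cO_N$ satisfies a large deviation principle. That is, there is a function $I:\R^d\to[0,\infty]$ with compact level sets such that, for every Borel set $B\subset\R^d$,
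\[
-\inf_{B^\circ}I\le\liminf_{N\to\infty}\frac1N\log\P_{N,t}(\cO_N\in B)\le\limsup_{N\to\infty}\frac1N\log\P_{N,t}(\cO_N\in B)\le-\inf_{\overline B}I .
\]
\end{thm}

{\it Remarks:}
\begin{itemize}
\item[i)] There is no averaging over $\ph$, and the limits are taken along all integers $N$. The admissible set of $\ph$ is independent of $V$, $t$ and $O$. The set $\mathcal C$ may depend on $\ph$, $V$ and $t$, but not on the observables.
\item[ii)] By the Cameron--Martin theorem, the conclusion holds almost surely for the normalization of $\ph_0+\delta\Phi$, for any Schwartz function $\ph_0$ and any $\delta>0$. Admissible data are therefore dense among normalized functions in every Sobolev norm.
\item[iii)] The proof expresses $I$ through min-max values of a complex action. See (\ref{eq:minmax}), the remark after Proposition \ref{prop:c}, and (\ref{eq:I}).
\item[iv)] We do not know whether the exceptional sets of $\ph$ and $g$ are empty. The proof does not cover the Coulomb potential, which is allowed in the bounds of \cite{RaS}.
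\end{itemize}

\begin{cor}\label{cor}
Let $\ph,V,t,g$ be as in Theorem \ref{thm:main}.
\begin{itemize}
\item[a)] For every bounded self-adjoint $O$, the limit of $N^{-1}\log\la\psi_{N,t},e^{sN\cO_N}\psi_{N,t}\ra$ exists for all $s\in\R$. The limit of (\ref{eq:tail}) exists in $[-\infty,0]$ for all but countably many $x\in\R$.
\item[b)] If $(x_1,\dots,x_N)$ has density $|\psi_{N,t}|^2$, then $\mathsf L_N=N^{-1}\sum_j\delta_{x_j}$ satisfies a large deviation principle in the weak topology, with speed $N$ and a good rate function.
\end{itemize}
\end{cor}

\begin{proof}
The first claim in a) is Varadhan's lemma. The second holds at the continuity points of the monotone function $x\mapsto\inf\{I(y):y\ge\la\ph_t,O\ph_t\ra+x\}$.

For b), apply the theorem to multiplication by bounded continuous functions. Cylinder sets form a base of the weak topology, so we obtain a weak large deviation principle \cite[Theorems 4.1.11 and 4.1.18]{DZ}. Lemma \ref{lem:prod} and Proposition \ref{prop:rep} below, with a union bound over subsets of particles, give
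\[
\P_{N,t}\big(\mathsf L_N(|x|>R)>\kappa\big)\le C^N\delta_R^{\kappa N},\qquad \delta_R\to0\ \text{ as }R\to\infty .
\]
By Prokhorov's criterion $\mathsf L_N$ is exponentially tight, and b) follows.
\end{proof}

{\it Ideas of the proof.} We write $\psi_{N,t}$ as an average of product states evolving in a complex Gaussian field. This Hubbard--Stratonovich representation is well known in physics; see \cite{CCD} for a version for $N$ bosons. We then regularize the problem by allowing a small fraction of the factors to be replaced by arbitrary functions of the field, chosen to make the average as large as possible.

The first part of the proof shows that the regularized exponential rate exists. It reduces to finite-dimensional integrals of high powers of an entire function. Such integrals are usually studied by saddle point and Picard--Lefschetz methods \cite{P,W}, or by algebraic geometry \cite{DK}. We avoid saddle points, which may be degenerate or escape to infinity. Instead we use a quantitative form of Serre's argument \cite{Se} representing de Rham classes by holomorphic forms.

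The second part shows that a typical $\ph$ performs this regularization by itself. It contains a tiny amplitude of fast particles, whose final states record the Gaussian field. Projecting a few particles onto suitable final states then reproduces the required functions of the field. Probing a potential with fast particles goes back to inverse scattering \cite{EW}, and recovering an operator from one random input is the idea of \cite{HLO}. The main work is to do this at a cost that is negligible on the exponential scale.

Section \ref{sec:gauss} sets up the Gaussian representation. Section \ref{sec:est} contains three estimates, which are combined in Section \ref{sec:proof} to prove Theorem \ref{thm:main}.

\section{Gaussian representation of the dynamics}\label{sec:gauss}

We absorb $g$ into $V$ until the end of Section \ref{sec:proof}. From now on $N\ge1$ is a real parameter, and the number of particles may differ from $N$. We write $\la z\ra=(1+|z|^2)^{1/2}$.

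\medskip

{\it Wiener chaos.} We use standard Gaussian analysis, as in \cite{J}. Let $\cK=L^2([0,\lceil t\rceil]\times\R^3)$, with the conjugation and the bilinear form
\[
f^*(s,q)=\overline{f(s,-q)},\qquad (f,f')=\int f(s,q)f'(s,-q)\,ds\,dq .
\]
Let $\eta$ be the isonormal Gaussian process over the real space $\{f=f^*\}$, extended complex linearly. Then $\E\,\eta(f)\eta(f')=(f,f')$.

A square integrable function $y$ of $\eta$, with values in a separable Hilbert space, has a chaos expansion $y=\sum_ny^{(n)}$. Here $y^{(n)}=I_n(k_n)/n!$ is a multiple Wiener integral with symmetric kernel $k_n$, and $\|y^{(n)}\|_2=\|k_n\|/\sqrt{n!}$. The Malliavin derivative $\cD^ny$ has kernels $(k_{n+l})_{l\ge0}$, with $n$ variables regarded as an additional factor $\cK^{\otimes n}$. In particular $k_n=\E\,\cD^ny$, and
\begin{equation}\label{eq:cov}
\E[X\otimes Y]=\sum_{K\ge0}\E[X^{(K)}\otimes Y^{(K)}]=\sum_{K\ge0}\frac1{K!}\big(\E\,\cD^KX,\E\,\cD^KY\big),
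\end{equation}
where the bilinear form acts on the factors $\cK^{\otimes K}$. We set
\[
T_\theta y=\sum_n\theta^ny^{(n)},\qquad \wt y=T_{1/\sqrt N}\,y,\qquad |y|_r=\sum_nr^n\|y^{(n)}\|_2,\qquad |y|=|y|_2 .
\]
For functions of $\eta$, the symbol $|y|$ always denotes this norm.

\begin{lem}\label{lem:prod}
For $\tau\ge1$ and $r=\tau\sqrt{2k/N}$,
\[
\|T_\tau(\wt y_1\otimes\dots\otimes\wt y_k)\|_2\le\prod_{i=1}^k|y_i|_r .
\]
In particular, $\|\wt y_1\otimes\dots\otimes\wt y_k\|_2\le\prod_i|y_i|$ if $k\le2N$.
\end{lem}

\begin{proof}
By the triangle inequality we may assume that $y_i$ lies in the chaos of order $n_i$. The product has order at most $\sum n_i$, so $T_\tau$ costs at most $\tau^{\sum n_i}$. Now use H\"older's inequality and hypercontractivity, $\|y_i\|_{2k}\le(2k)^{n_i/2}\|y_i\|_2$. The latter holds for Hilbert space valued functions, since $\|T_\theta y\|\le T_\theta\|y\|$ pointwise for $0\le\theta\le1$.
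\end{proof}

From $l!/(l-n)!\le2^ln!$ we get
\begin{equation}\label{eq:der}
|\cD^ny|_r\le\sqrt{n!}\,|y|_{2r}\qquad(r\ge1).
\end{equation}
For a map $\pi:\{1,\dots,K\}\to\{1,\dots,k\}$, let $n_i=|\pi^{-1}(i)|$ and $\pi!=\prod_in_i!$. The Leibniz rule reads
\begin{equation}\label{eq:leib}
\cD^K\bigotimes_{i=1}^k\wt y_i=N^{-K/2}\sum_\pi\bigotimes_{i=1}^k\wt{\cD^{n_i}y_i},
\end{equation}
where the $a$-th derivative acts on the factor $\pi(a)$. For $k\le2N$ and $K\le N$,
\begin{equation}\label{eq:count}
\sum_\pi\pi!=k(k+1)\cdots(k+K-1)\le(3N)^K .
\end{equation}

{\it The random orbital.} Let $p=-i\nabla$, and let $W(Z)=e^{iZ\cdot(x,p)}$ be the Weyl operator associated with $Z\in\R^6$. Then $e^{-is\Delta}e^{iq\cdot x}e^{is\Delta}=W(q,2sq)$. By the Weyl relations, the time-ordered product of the operators $W(q_i,2s_iq_i)$, $i\le n$, equals $e^{i\Theta_n}W(Z_n)$, where
\[
Z_n=\sum_{i=1}^n(q_i,2s_iq_i),\qquad \Theta_n=\sum_{i<j}|s_i-s_j|\,q_i\cdot q_j .
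\]
Let $\sigma(s,q)=\mathbf 1(s\le t)(-i\widehat V(q))^{1/2}$, with the principal square root. We define the $L^2(\R^3)$-valued random variable $u$ by its kernels
\begin{equation}\label{eq:u}
k_n=\sigma^{\otimes n}e^{i\Theta_n}W(Z_n)\ph .
\end{equation}
Since $\|k_n\|\le\|\sigma\|^n$, all the norms $|u|_r$ are finite.

\begin{prop}\label{prop:rep}
For every integer $M\ge1$,
\[
(e^{it\Delta})^{\otimes M}\,\E\,\wt u^{\otimes M}=\exp\Big[-it\Big(\sum_{j\le M}-\Delta_{x_j}+\frac1N\sum_{i<j\le M}V(x_i-x_j)\Big)\Big]\ph^{\otimes M}.
\]
\end{prop}

\begin{proof}
The series defining $\wt u$ is the Picard series, at time $t$, of the linear It\^o equation
\[
du_s=N^{-1/2}\int_{q\in\R^3}\sigma(s,q)W(q,2sq)u_s\,\eta(ds\,dq),\qquad u_0=\ph .
\]
All its moments are finite. It\^o's formula gives
\[
\frac d{ds}\E\,u_s^{\otimes M}=-\frac iN\sum_{j<l}\int\widehat V(q)\,W(q,2sq)^{(j)}W(-q,-2sq)^{(l)}dq\ \E\,u_s^{\otimes M}.
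\]
This is the Schr\"odinger equation in the interaction picture.
\end{proof}

\section{Preliminary estimates}\label{sec:est}

{\it Integrals of large powers.} Let $F$ be entire on $\C^n$, $n\ge2$, and polynomially bounded on $\R^n$. Let $Q$ be a positive definite real quadratic form, and let $M=M(N)$ be integers with $M/N\to\mu>0$. We set
\[
E_N=F^Me^{-NQ},\qquad \mathcal I_N(\alpha)=\int_{\R^n}\zeta^\alpha E_N\,d\zeta,\qquad h=\mu\log|F|-\mathrm{Re}\,Q .
\]
Then $|E_N|^{1/N}\to e^h$ locally uniformly on $\C^n$. A {\it contour} is obtained from $\R^n$ by replacing a real ball $B_r$ with a smooth singular $n$-chain in $\C^n$, with complex coefficients, having the same boundary. Let
\begin{equation}\label{eq:minmax}
b_*=\inf_{\text{contours }\Gamma}\ \sup_{\Gamma}h .
\end{equation}
The integral $\mathcal I_N(0)$ can be much smaller than $e^{Nb_*}$. The next proposition shows that its low moments cannot all be much smaller.

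\begin{prop}\label{prop:fd}
For every $\kappa\in(0,1)$,
\[
\limsup_{N\to\infty}\frac1N\log|\mathcal I_N(0)|\le b_*\le\liminf_{N\to\infty}\frac1N\log\max_{|\alpha|\le\kappa N}|\mathcal I_N(\alpha)| .
\]
\end{prop}

\begin{proof}
The first inequality follows from Stokes' theorem. For the second, let $b<b_*$ and $0<\eps<1/3$. Choose $r\ge1$ so that $h\le b-1$ for real $|\zeta|\ge r$ and, for large $N$,
\begin{equation}\label{eq:outside}
\int_{\R^n\setminus B_r}|\zeta|^N|E_N|\,d\zeta\le e^{N(b-1)} .
\end{equation}
Since $b<b_*$, the cycle $\partial B_r$ does not bound in the open set $\{h<b\}$. By de Rham's theorem there is a closed $(n-1)$-form $\omega$ on this set with $\int_{\partial B_r}\omega=1$. Take a smooth function $\chi$ equal to one on $\{h\le b-\eps\}$ and to zero on $\{h\ge b-\eps/2\}$. Then $\Omega_n=d(\chi\omega)$ is a closed $n$-form on $\C^n$, supported in $\{h\ge b-\eps\}$, and $\int_{B_r}\Omega_n=1$. We write $\Omega_n=F^nE_N\,a_n$. The form $a_n$ is smooth, and each of its local $C^k$ seminorms is $O(e^{-N(b-2\eps)})$.

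We remove the antiholomorphic differentials one degree at a time. Suppose that $\Omega_l=F^lE_N\,a_l$ is a closed $n$-form of antiholomorphic degree at most $l$, where $l\ge1$. Its component of type $(n-l,l)$ is $\bar\partial$-closed. Since $F^lE_N$ is holomorphic and not identically zero, the same is true of the corresponding component of $a_l$. By the Dolbeault lemma on $\C^n$ \cite{Ho}, that component equals $\bar\partial\gamma_l$ for a smooth form $\gamma_l$ of type $(n-l,l-1)$. Then
\[
\Omega_{l-1}:=\Omega_l-d(F^lE_N\gamma_l)=F^{l-1}E_N\,a_{l-1}
\]
is closed and has antiholomorphic degree at most $l-1$, where
\[
a_{l-1}=F(a_l-d\gamma_l+N\,dQ\wedge\gamma_l)-(M+l)\,dF\wedge\gamma_l .
\]
By the open mapping theorem for Fr\'echet spaces, $\gamma_l$ can be chosen so that any prescribed seminorm of it is bounded in terms of a seminorm of $a_l$, uniformly in $N$. Each step thus costs only a factor $O(N)$.

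Fix $R>2r$. After $n$ steps we reach a closed form $\Omega_0=aE_N\,d\zeta$ of type $(n,0)$, so $a$ is holomorphic. For large $N$, the function $a$ and all the $\gamma_l$ are bounded by $e^{-N(b-3\eps)}$ on the polydisc of radius $R$. Since $h\le b-1$ on $\partial B_r$, Stokes' theorem gives
\[
\int_{B_r}aE_N\,d\zeta=1-\sum_{l=1}^n\int_{\partial B_r}F^lE_N\gamma_l=1+o(1).
\]
The Taylor coefficients of $a$ are bounded by $R^{-|\alpha|}e^{-N(b-3\eps)}$. The terms with $|\alpha|>\kappa N$ contribute at most $e^{CN}(2r/R)^{\kappa N}$ to the integral, with $C$ independent of $R$. This tends to zero if $R$ was chosen large enough. Hence
\[
\max_{|\alpha|\le\kappa N}\Big|\int_{B_r}\zeta^\alpha E_N\,d\zeta\Big|\ge2^{-n-1}e^{N(b-3\eps)},
\]
and (\ref{eq:outside}) completes the proof.
\end{proof}

{\it Localization in phase space.} For $z=(x_0,p_0)\in\R^6$, let $\omega_z(x)=\pi^{-3/4}e^{ip_0\cdot x-|x-x_0|^2/2}$. Let $\nu$ be the probability measure on $\R^6$ proportional to $\la z\ra^{-8}dz$. Since $(2\pi)^{-3}\int|\omega_z\ra\la\omega_z|\,dz=1$, there is a numerical constant $c_0$ such that
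\begin{equation}\label{eq:cells}
u=\int\omega_z\,y_z\,\nu(dz),\qquad y_z=c_0\la z\ra^8\la\omega_z,u\ra .
\end{equation}
We show that $y_z$ depends mainly on the field along the free trajectory through $z$.

We use the Haar basis of $\cK$. Its elements of level $0$ are the indicators of unit cubes. Those of level $j\ge1$ are supported in a dyadic cube of side $2^{1-j}$ and are constant on dyadic cubes of side $2^{-j}$. Let $\bar q$ be the center of the unit cube containing $q$. For a Haar function $e$ of level $j$ supported over $\bar q$, set $\ell(e)=2^j\la\bar q\ra$, and define $Le=\ell(e)e$. Note that $\sum_e\ell(e)^{-5}<\infty$. Finally, let
\[
w=e^{-|\bar q|^\beta/4},\quad \rho=\frac\sigma w,\quad \vartheta_z(s,q)=q\cdot(x_0+2sp_0),\quad \gamma=\frac\beta{64},\quad J_z=\rho\,e^{i\vartheta_z}L^{-\gamma}.
\]
By (\ref{eq:V}), $|\rho|\le C|\sigma|^{1/2}$. Moreover, $\rho^2$ and $\nabla_q\rho^2$ are uniformly bounded in the interiors of the unit cubes.

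\begin{lem}\label{lem:cells}
Let $\ph$ be in the domain of $\mathsf h^8$. There are $\cK^{\otimes n}$-valued random variables $y_{z,n}$ such that, for all $z$ and $n\ge0$,
\begin{equation}\label{eq:reg}
\cD^ny_z=J_z^{\otimes n}y_{z,n},\qquad |y_{z,n}|\le C^{n+1}\sqrt{n!}\,.
\end{equation}
Moreover, with $\gamma_0=\gamma/10$,
\begin{equation}\label{eq:weak}
|(J_zf,J_{z'}f')|\le C\la z-z'\ra^{-\gamma_0}\|f\|\,\|f'\| .
\end{equation}
\end{lem}

\begin{proof}
The $n$-th kernel of $\la\omega_z,u\ra$ is $(\sigma e^{i\vartheta_z})^{\otimes n}F_n$, where $F_n=e^{i\Theta_n}\la\omega_0,W(Z_n)\ph_z\ra$ and $\ph_z$ is a phase space translate of $\ph$. The assumption on $\ph$ gives $|\la\omega_z,\ph\ra|\le C\la z\ra^{-16}$. Hence $|F_n|\le C\la z\ra^{-16}\la Z_n\ra^{16}$, and
\begin{equation}\label{eq:F0}
\|w^{\otimes n}F_n\|\le C^{n+1}\la z\ra^{-16}.
\end{equation}

Next we bound mixed differences of $F_n$. Fix a unit cube for each of the $n$ variables, and let $A=n+\sum_i|\bar q_i|$. For each $i$ choose two points of the $i$-th cube at distance $O(h_i)$, where $h_i\le1$, and label them by $\epsilon_i\in\{0,1\}$. As functions of $\epsilon$, the quantities $Z_n$ and $\Theta_n$ extend to real multi-affine polynomials of degrees one and two. In $Z_n$, the coefficient of $\epsilon_i$ is $O(Ah_i)$. Each term of $\Theta_n$ has Lipschitz constant $O(A^2)$, so its coefficients of $\epsilon_i$ and $\epsilon_i\epsilon_j$ are $O(A^2h_i)$ and $O(A^2\sqrt{h_ih_j})$.

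If each $\epsilon_i\in\C$ is within distance $A^{-4}h_i^{-1/2}$ of $[0,1]$, it follows that
\[
|\mathrm{Im}\,\Theta_n|\le C,\qquad |Z_n|\le CA,\qquad |\mathrm{Im}\,Z_n|\le C/A .
\]
Since $\|W(Z)\omega_0\|\le e^{C|Z||\mathrm{Im}\,Z|}$ for complex $Z$, the holomorphic extension of $F_n$ is bounded by $C$ there. By Cauchy's estimate, the mixed difference in any set of variables is at most $C\prod A^4h_i^{1/2}$, the product running over that set.

A Haar projection of level $j\ge1$ is an average of differences at distance $O(2^{-j})$. The component of $F_n$ with levels $(j_1,\dots,j_n)$ is therefore bounded pointwise by $CA^{4n}\prod_i2^{-j_i/2}$. We sum over levels and unit cubes, using $A^{8n}\le(Cn)^{8n/\beta}\prod_ie^{|\bar q_i|^\beta/4}$, and find
\[
\|(L^{1/4})^{\otimes n}w^{\otimes n}F_n\|\le C^{n+1}(n!)^{4/\beta}.
\]
Interpolation with (\ref{eq:F0}), with exponent $\beta/16$, gives
\[
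\|(L^\gamma)^{\otimes n}w^{\otimes n}F_n\|\le C^{n+1}(n!)^{1/4}\la z\ra^{-8}.
\]
So the kernels of $y_z$ are $J_z^{\otimes n}f_n$, with $\|f_n\|\le C^{n+1}(n!)^{1/4}$. Let $y_{z,n}$ have the kernels $(1^{\otimes n}\otimes J_z^{\otimes l})f_{n+l}$. Then $|y_{z,n}|\le\sum_lC^{n+l+1}((n+l)!)^{1/4}/\sqrt{l!}$, which proves (\ref{eq:reg}).

For a dyadic cube $Q$, one integration by parts in $q$ gives
\[
\Big|\int_Q\rho^2e^{i\vartheta_z}\Big|\le C\int_0^t\la x_0+2sp_0\ra^{-1}ds\le C\la z\ra^{-1/2}.
\]
On functions that are constant on cubes of side $2^{-j}$, the form $(\rho e^{i\vartheta_z}\,\cdot\,,\rho e^{i\vartheta_{z'}}\,\cdot\,)$ thus has norm at most $C2^{4j}\la z-z'\ra^{-1/2}$. On their orthogonal complement, $L^{-\gamma}\le2^{-\gamma j}$. The choice $2^j\simeq\la z-z'\ra^{1/10}$ gives (\ref{eq:weak}).
\end{proof}

{\it Reading the field from the orbital.} The following lemma is the only place where we need more of $\ph$ than smoothness and decay. It says that linear functionals of $u$ approximate the Gaussian field at polynomial cost.

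\begin{lem}\label{lem:read}
For $\mu_m$-almost every $\ph$, and for all $V$ satisfying (\ref{eq:V}) and all $t>0$, there are $C,A>0$ with the following property. Let either $\xi=1$ and $a=1$, or
\[
\xi=\eta\big((\rho e^{i\vartheta_z}e)^*\big),\qquad a=\ell(e)\la z\ra,
\]
with $z\in\R^6$ and $e$ a Haar function. For every $\eps\in(0,1)$ there is $\phi\in L^2(\R^3)$, independent of $\eta$, such that
\[
|\la\phi,u\ra-\xi|\le\eps,\qquad \|\phi\|\le C(a/\eps)^A .
\]
\end{lem}

\begin{proof}
Normalization only affects the constants, so we use $\Phi$ from (\ref{eq:data}) in place of $\ph$. Fix $k\in\N$, and let $d\mu=ke^{-|q|^{1/k}}ds\,dq$ on $[0,k]\times\R^3$. For any $V$ and $t$ we have $|\sigma|^2ds\,dq\le d\mu$ for some $k$. It therefore suffices to find one set of full measure for each $k$.

Let $Q\subset[0,k]\times[-2^j,2^j]^3$ be a dyadic cube of side $2^{-j}$. There are $O(2^{7j})$ such cubes. For a function $F$ on $\R^6$, set
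\[
[F]_Q=\sum_{n\ge0}\frac{2^n}{\sqrt{n!}}\,\big\|F(Z_n)-\delta_{n1}\mathbf 1_Q\big\|_{L^2(\mu^{\otimes n})}.
\]
By (\ref{eq:u}), $|\la\phi,u\ra-\eta(\sigma\mathbf 1_Q)|\le[F]_Q$ for $F(Z)=\la\phi,W(Z)\Phi\ra$.

\medskip

{\it Step 1: an ideal choice of $F$.} For small $r>0$, let
\[
\Sigma=\{(q,2sq):(s,q)\in Q,\ |q|\ge\sqrt r\}\subset\R^6 .
\]
Let $0\le\chi\le1$ be smooth, equal to one on $\Sigma$ and supported within distance $r$ of $\Sigma$, with derivatives of order $l$ bounded by $C_lr^{-l}$. Its support has volume at most $v=C2^{4j}r^2$.

We have $\chi(Z_0)=\chi(0)=0$. Also $\chi(Z_1)=\mathbf 1_Q$, except where $|q|<\sqrt r$ or within distance $C\sqrt r$ of $\partial Q$. For $n\ge2$, the map $(q_1,q_2)\mapsto Z_n$ has Jacobian $8|s_1-s_2|^3$, so
\[
\|\chi(Z_n)\|^2_{L^2(\mu^{\otimes n})}\le C^n\int_{[0,k]^2}\min\big(1,v|s_1-s_2|^{-3}\big)ds_1ds_2\le C^nv^{1/3}.
\]
Hence $[\chi]_Q\le C2^jr^{1/4}$.

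\medskip

{\it Step 2: realizing this choice.} Let $B=(2\pi)^{-3}\int\chi(Z)W(-Z)dZ$. This operator has a Schwartz kernel and satisfies
\[
\mathrm{Tr}\,BW(Z)=\chi(Z),\qquad \|B\|_{\rm HS}=(2\pi)^{-3/2}\|\chi\|_{L^2}.
\]
Set $\phi_Q=B^*\mathsf h^{2m}\Phi$. Then $F(Z)=\la\phi_Q,W(Z)\Phi\ra$ is the quadratic form of $\mathsf h^mBW(Z)\mathsf h^{-m}$ in the Gaussians $(\mathsf g_n)$. Its mean is $\chi(Z)$, and its standard deviation is
\[
\|\mathsf h^mBW(Z)\mathsf h^{-m}\|_{\rm HS}\le C2^{2mj}\la Z\ra^{2m}\|\chi\|_{L^2}.
\]
To obtain this bound, commute the polynomial $\mathsf h^m$ to the right. A commutator of $B$ with a component of $x$ or $p$ multiplies $\chi$ by a coordinate, and no derivative of $\chi$ occurs.

The mean of $[F]_Q$ over $\Phi$ is thus at most $C2^{Cj}r^{1/4}$. The mean of $\|\phi_Q\|^2$ is $\|\mathsf h^mB\|^2_{\rm HS}\le C(2^j/r)^C$. We take $r=2^{-C'j}$ with $C'$ large. By Markov's inequality and the Borel--Cantelli lemma, almost surely, for all large $j$ and all $Q$,
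\begin{equation}\label{eq:cube}
|\la\phi_Q,u\ra-\eta(\sigma\mathbf 1_Q)|\le2^{-9j},\qquad \|\phi_Q\|\le2^{Cj}.
\end{equation}
The same argument, with $\Sigma=\{0\}$ and with $\delta_{n0}$ in place of $\delta_{n1}\mathbf 1_Q$, proves the lemma for $\xi=1$.

\medskip

{\it Step 3: general $\xi$.} We have $(\rho e^{i\vartheta_z}e)^*=\sigma b$, where
\[
b(s,q)=i\,\mathrm{sgn}\,\widehat V(q)\;w^{-1}e^{i\vartheta_z(s,q)}e(s,-q).
\]
Choose $2^j\simeq C(a/\eps)^8$ with $C$ large. If $|\widehat V|\ge2^{-j/2}$ at the center of $Q$, let $b_Q$ be the value of $b$ there. On such a cube only the factor $e^{i\vartheta_z}$ of $b$ varies, and $|b_Q|\le C2^{j/8}\ell(e)^2\le2^j$. On the other cubes $|\rho|\le C2^{-j/8}$, and we set $b_Q=0$. Then
\[
\Big\|\sigma b-\sum_Qb_Q\,\sigma\mathbf 1_Q\Big\|\le C(a2^{-j}+2^{-j/8}).
\]
By (\ref{eq:cube}), $\phi=\sum_Q\overline{b_Q}\,\phi_Q$ has the required properties.
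\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

Fix $\ph$ for which Lemmas \ref{lem:cells} and \ref{lem:read} hold. Fix also $\lambda>0$ and a commuting tuple $O$, and define the weight
\[
G_M=G_M^O=\exp\Big(-\frac\lambda N\Big|\sum_{j=1}^MO^{(j)}\Big|^2\Big).
\]
Constants $C$ may depend on $\ph,V,t,d,\lambda$ and on a bound for $\|O\|$. They do not depend on the auxiliary parameters introduced below. We often use that, for $M\le M'\le2N$, the operators $G_M$ and $G_{M'}$ commute and
\begin{equation}\label{eq:lip}
C^{-(M'-M)}G_M\le G_{M'}\le C^{M'-M}G_M .
\end{equation}

Our aim is to determine the exponential rate of $\|G_M\E\,\wt u^{\otimes M}\|$. We first record a stability property of this norm.

\begin{lem}\label{lem:stab}
Let $O^0$ be a commuting tuple and $\eps>0$. Let $O,O'$ be commuting tuples obeying a fixed norm bound, and let $\Pi$ be a contraction. If $O,O'$ are close enough to $O^0$, and $\Pi$ is close enough to $1$, in the strong topology, then for large $N$ and all $M\le n\le2N$,
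\[
\|G_M^O\,\Pi^{\otimes M}\E\,\wt u^{\otimes n}\|\le e^{\eps N}\|G_M^{O'}\E\,\wt u^{\otimes n}\| .
\]
\end{lem}

\begin{proof}
Let $\Psi=\E\,\wt u^{\otimes n}$, $U=e^{i\zeta\cdot O}\Pi$ and $U'=e^{i\zeta\cdot O'}$. The operator $G_M^O\Pi^{\otimes M}$ is the average of $U^{\otimes M}$ over a centered Gaussian $\zeta\in\R^d$ of covariance $2\lambda/N$. Expand $U^{\otimes M}$ using $U=U'+(U-U')$, and let $S$ be the set of factors carrying the difference.

After averaging, the term $S$ is a signed sum of $2^{|S|}$ operators. Each is a weight with $O$ on some factors in $S$ and $O'$ on all others, times a contraction acting on $S$. Comparing with the weight on the complement of $S$, as in (\ref{eq:lip}), we see that the term $S$ contributes at most $C^{|S|}\|G_M^{O'}\Psi\|$. For small $\kappa$, the terms with $|S|\le\kappa N$ therefore sum to at most $e^{\eps N/2}\|G_M^{O'}\Psi\|$.

By Lemma \ref{lem:prod}, the other terms contribute at most
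\[
C^N\Big(\sup_{|\zeta|\le r}|(U-U')u|^{\kappa N}+e^{-Nr^2/C}\Big).
\]
We take $r$ large, and then make the supremum small by strong convergence. This contribution is then negligible, because $\|\Psi\|=1$ implies $\|G_M^{O'}\Psi\|\ge e^{-CN}$.
\end{proof}

{\it The regularized rate.} For an $L^2(\R^3)$-valued random variable $v$ and $\kappa\in(0,1)$, let
\begin{equation}\label{eq:S}
S_N(\kappa;v)=\sup\big\|G_M\,\E[\wt v^{\otimes M}\otimes\wt y_1\otimes\dots\otimes\wt y_k]\big\| .
\end{equation}
The supremum runs over $(1-\kappa)N\le M\le N$, over $k\le\kappa N$, and over all Hilbert space valued $y_i$ with $|y_i|\le1$. We call the $y_i$ {\it insertions}. By (\ref{eq:lip}), a factor $y$ on which the weight acts can be treated as an insertion at the cost $C|y|$. For large $N$ we have $e^{-CN}\le S_N(\kappa;u)\le e^{CN}$.

Suppose that $|v'|\le C$, $|v-v'|\le\delta\le1$ and $\kappa<1/2$. Then
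\begin{equation}\label{eq:comp}
S_N(\kappa;v)\le e^{C\delta N}S_N(2\kappa;v')+C^N\delta^{\kappa N}.
\end{equation}
To see this, expand $v=v'+(v-v')$ in (\ref{eq:S}). In the terms with $j\le\kappa N$ differences, treat these as insertions and use $\sum_j\binom Mj(C\delta)^j\le e^{C\delta N}$. Bound the other terms by Lemma \ref{lem:prod}.

\begin{prop}\label{prop:c}
There is a number $c\in\R$ such that
\[
\inf_{\kappa>0}\ \limsup_{N\to\infty}\frac1N\log S_N(\kappa;u)=\inf_{\kappa>0}\ \liminf_{N\to\infty}\frac1N\log S_N(\kappa;u)=c .
\]
\end{prop}

\begin{proof}
Let $0<\delta<\kappa<\kappa'<1/8$. Choose a Wick polynomial $:\!P(\eta_1,\dots,\eta_l)\!:$ within $\delta/2$ of $u$ in the norm $|\cdot|_4$. Here $\eta_i=\eta(f_i)$ with orthonormal $f_i=f_i^*$. Let $\zeta=(\eta_1,\dots,\eta_l)/\sqrt N$, and define $v$ by $\wt v=P(\zeta)$. Then $v$ is the Wick polynomial associated with $e^{\Delta/2N}P$, so $|u-v|_4\le\delta$ for large $N$.

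Let $M=\lceil(1-\kappa)N\rceil$ and $\theta=\sqrt\kappa$. In (\ref{eq:S}) there are at most $2\kappa N$ factors besides the first $M$. By (\ref{eq:cov}), $\|\E[X\otimes Y]\|\le\|T_\theta X\|_2\|T_{1/\theta}Y\|_2$. Lemma \ref{lem:prod} then gives
\begin{equation}\label{eq:c1}
S_N(\kappa;v)\le C^{\kappa N}\|G_MT_\theta\,\wt v^{\otimes M}\|_2 .
\end{equation}
The square of the last norm is the Gaussian average of $F^M$, where
\[
F(\zeta,\zeta',\zeta'')=\la P(\bar\zeta),e^{i\zeta''\cdot O}P(\zeta')\ra .
\]
Here $\zeta$ and $\zeta'$ have covariance $1/N$ and correlation $\theta^2$, while $\zeta''\in\R^d$ is independent of them and has covariance $4\lambda/N$. Up to a normalization that is polynomial in $N$, this average is an integral $\mathcal I_N(0)$ as in Proposition \ref{prop:fd}.

We next bound its moments. Let $\mathcal A=\sum_{j\le M}O^{(j)}$. The average of $(\zeta'')^\alpha e^{i\zeta''\cdot\mathcal A}$ equals $G_M^2$ times the average of $(\zeta''+4i\lambda\mathcal A/N)^\alpha$. The latter commutes with $G_M$ and has norm at most $C^{|\alpha|}$ for $|\alpha|\le N$. Hence
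\begin{equation}\label{eq:c2}
\max_{|\alpha|\le\kappa'N}|\mathcal I_N(\alpha)|\le C^{\kappa'N}\max_{|\alpha|\le\kappa'N}\|G_MT_\theta X_\alpha\|_2^2,\qquad X_\alpha=\zeta^\alpha\,\wt v^{\otimes M}.
\end{equation}
Let $K\le\kappa'N$. We apply (\ref{eq:leib}) to $X_\alpha$, treating the differentiated factors and the factors $\zeta_i=\wt\eta_i$ as insertions. By (\ref{eq:der}) and (\ref{eq:count}),
\[
\|G_MX_\alpha^{(K)}\|_2\le C^{\kappa'N}\frac{N^{K/2}}{\sqrt{K!}}\,S_N(2\kappa';v).
\]
For $K>\kappa'N$ we use $\|X_\alpha\|_2\le C^N$. Thus
\begin{equation}\label{eq:c3}
\|G_MT_\theta X_\alpha\|_2\le(C/\kappa')^{\kappa'N}S_N(2\kappa';v)+C^N\theta^{\kappa'N}.
\end{equation}

We combine (\ref{eq:c1})--(\ref{eq:c3}) with Proposition \ref{prop:fd}, and use (\ref{eq:comp}) at both ends. Given $\kappa'$, we choose first $\kappa$ and then $\delta$ so small that the additive errors are negligible compared with $S_N(\,\cdot\,;u)\ge e^{-CN}$. The result is
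\[
\limsup_N\frac1N\log S_N(\kappa/2;u)-C\kappa\le\frac{b_*}2\le\liminf_N\frac1N\log S_N(4\kappa';u)+\kappa'\log\frac C{\kappa'} .
\]
Letting $\kappa'\to0$ proves the claim.
\end{proof}

{\it Remark.} The last display identifies $2c$ as the limit of the min-max values (\ref{eq:minmax}), as $\kappa\to0$ along sufficiently accurate approximations $P$.

\medskip

{\it Removing the regularization.} We now show that the true dynamics attains the rate $c$, provided that a small fraction of additional particles is available.

\begin{prop}\label{prop:low}
For every $\eps\in(0,1)$ there is $\delta_0>0$ such that, for $0<\delta<\delta_0$, for all large integers $n$, and for $N=n/(1+\delta)$,
\[
\|G_n\E\,\wt u^{\otimes n}\|\ge e^{N(c-C\eps)} .
\]
\end{prop}

\begin{proof}
Choose $\kappa_0<\min(\eps,1/8)$ so that $S_N(2\kappa_0;u)\le e^{N(c+\eps)}$ for large $N$, and let $\delta<\delta_0=\kappa_0/4$. We take $R$ large, depending on $\eps,\kappa_0,\delta$, and then $N$ large. Set
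\[
\kappa_1=\frac{20\,\eps}{\gamma_0\log R}.
\]
For large $R$ we have $1/R\le\kappa_1\le\delta/4$, and factors of the form $(C/\kappa_1)^{\kappa_1N}$ are at most $e^{\eps N/2}$.

Let $\Pi=(2\pi)^{-3}\int_{|z|\le R}|\omega_z\ra\la\omega_z|\,dz$ and $v=\Pi u$. By (\ref{eq:cells}) and (\ref{eq:reg}), $|u-v|\le C/R$. Therefore (\ref{eq:comp}) gives
\begin{equation}\label{eq:up}
S_N(\kappa_0;v)\le e^{N(c+2\eps)} .
\end{equation}
On the other hand, by Proposition \ref{prop:c} there are $M\in[(1-1/R)N,N]$ and a product $Y_0$ of at most $N/R$ insertions such that
\begin{equation}\label{eq:start}
\|G_M\E[\wt u^{\otimes M}\otimes Y_0]\|\ge e^{N(c-\eps)} .
\end{equation}
The exponents in (\ref{eq:up}) and (\ref{eq:start}) differ by only $3\eps$. This is what allows us to truncate each of the following expansions at low cost.

\medskip

{\it Step 1: few particles lie beyond the radius $R$.} Expand $u=v+(u-v)$ in (\ref{eq:start}), and let $j$ be the number of differences. By Lemma \ref{lem:prod}, the terms with $j>\kappa_0N/2$ sum to at most $C^NR^{-\kappa_0N/2}$. By (\ref{eq:up}), the terms with a given $j\in(\kappa_1N,\kappa_0N/2]$ sum to at most
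\[
\Big(\frac{CN}{jR}\Big)^je^{N(c+2\eps)}\le R^{-j/2}e^{N(c+2\eps)}\le e^{N(c-8\eps)} .
\]
Both contributions are negligible. In the remaining terms we expand $u-v$ by (\ref{eq:cells}). We find $j\le\kappa_1N$ and points $z_1,\dots,z_j$ such that, with $M'=M-j$ and $G=G_{M'}$,
\begin{equation}\label{eq:step1}
\Big\|G\,\E\Big[\wt v^{\otimes M'}\prod_{i=1}^j\wt y_{z_i}\otimes Y_0\Big]\Big\|\ge e^{N(c-2\eps)} .
\end{equation}

{\it Step 2: choosing a cut in phase space.} A radius $R'$ chosen uniformly in $[2R,3R]$ separates $z_i$ from $z_l$ with probability at most $\min(1,|z_i-z_l|/R)$. We can therefore fix $R'$ so that
\begin{equation}\label{eq:cut}
\sum_{|z_i|\le R'<|z_l|}\la z_i-z_l\ra^{-2\gamma_0}\le N^2R^{-2\gamma_0}.
\end{equation}
We split the product in (\ref{eq:step1}) into a near part and a far part,
\[
X=\wt v^{\otimes M'}\prod_{|z_i|\le R'}\wt y_{z_i},\qquad Y=Y_0\prod_{|z_l|>R'}\wt y_{z_l}.
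\]
Let $K\le\kappa_0N/2$. Apply (\ref{eq:leib}) to $X$, expand each differentiated factor $v$ by (\ref{eq:cells}), and use (\ref{eq:reg}). This gives
\begin{equation}\label{eq:DX}
\E\,\cD^KX=N^{-K/2}\sum_\pi\int\Big(\bigotimes_{a=1}^KJ_{z(a)}\Big)\Xi_{\pi,z}\,\nu_\pi(dz).
\end{equation}
Here $\nu_\pi$ has mass at most one, and $z(a)$ is the point attached to the factor $\pi(a)$. Thus $|z(a)|\le R$ for a factor $v$, and $|z(a)|\le3R$ in all cases. Each $\Xi_{\pi,z}$ is the expectation of a power of $\wt v$ with at most $K+j$ insertions. By (\ref{eq:reg}) and (\ref{eq:up}),
\begin{equation}\label{eq:Xi}
\|G\,\Xi_{\pi,z}\|\le C^{K+j}\sqrt{\pi!}\;e^{N(c+2\eps)} .
\end{equation}
There is a similar expansion of $\E\,\cD^KY$, indexed by maps $\pi'$, with the identity in place of $J_z$ for the factors of $Y_0$. Since $Y$ has fewer than $N/2$ factors, Lemma \ref{lem:prod} applies with $r\le1$. Together with (\ref{eq:der}) and (\ref{eq:reg}), it bounds the corresponding coefficients by $C^{K+j}\sqrt{\pi'!}$.

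By (\ref{eq:weak}), a contraction between factor $i$ of $X$ and factor $l$ of $Y$ has norm at most $C\epsilon_{il}$, where:
\begin{itemize}
\item $\epsilon_{il}=1$ if $l$ belongs to $Y_0$;
\item $\epsilon_{il}=R^{-\gamma_0}$ for a factor $v$ and a factor $y_{z_l}$;
\item $\epsilon_{il}=\la z_i-z_l\ra^{-\gamma_0}$ for the factors $y_{z_i}$ and $y_{z_l}$.
\end{itemize}
By (\ref{eq:cut}) and the bound on the length of $Y_0$, we have $\sum_{i,l}\epsilon_{il}^2\le CN^2R^{-2\gamma_0}$. The Cauchy--Schwarz inequality and (\ref{eq:count}) give
\[
\sum_{\pi,\pi'}\sqrt{\pi!\,\pi'!}\prod_{a=1}^K\epsilon_{\pi(a)\pi'(a)}\le(3N)^K\Big(\sum_{i,l}\epsilon_{il}^2\Big)^{K/2}.
\]
Inserting this in (\ref{eq:cov}), we obtain
\[
\|G\,\E[X^{(K)}\otimes Y^{(K)}]\|\le C^j\Big(\frac{CN}{KR^{\gamma_0}}\Big)^Ke^{N(c+2\eps)} .
\]
For $\kappa_1N<K\le\kappa_0N/2$ this is at most $C^jR^{-\gamma_0K/2}e^{N(c+2\eps)}\le e^{N(c-7\eps)}$. The terms with $K>\kappa_0N/2$ sum to at most $C^N\kappa_1^{\kappa_0N/4}$, by Lemma \ref{lem:prod} applied to $Y$ with $\tau=\kappa_1^{-1/2}$. They too are negligible for large $R$.

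Since $\|Y\|_2\le C^j$, it follows from (\ref{eq:step1}) that, for some $K\le\kappa_1N$,
\begin{equation}\label{eq:step2}
\|\Psi\|\ge e^{N(c-3\eps)},\qquad \Psi:=\frac{G\,\E\,\cD^KX}{\sqrt{K!}} .
\end{equation}
The far part has now disappeared. Moreover $j,K\le\kappa_1N$, so any fixed power of $R^{j+K}$ is at most $e^{C\eps N}$.

\medskip

{\it Step 3: selecting a monomial in the field.} We write $x\lesssim y$ for $x\le e^{C\eps N}y$. By (\ref{eq:DX}), (\ref{eq:Xi}) and (\ref{eq:count}), $\|\Psi\|\lesssim e^{Nc}$. Insert (\ref{eq:DX}) in one argument of $\la\Psi,\Psi\ra$ and use (\ref{eq:step2}). We find points $z(1),\dots,z(K)$ of modulus at most $3R$ with
\[
\Big\|\Big(\bigotimes_aJ_{z(a)}^*\Big)\Psi\Big\|\gtrsim e^{Nc}.
\]
For a tuple $\mathbf e=(e_1,\dots,e_K)$ of Haar functions, let $\ell(\mathbf e)=\prod_a\ell(e_a)$. Let $\Psi_{\mathbf e}$ be the partial inner product of $\bigotimes_a\rho e^{i\vartheta_{z(a)}}e_a$ with $\Psi$. Then
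\[
\sum_{\mathbf e}\|\Psi_{\mathbf e}\|^2\lesssim e^{2Nc},\qquad \sum_{\mathbf e}\ell(\mathbf e)^{-2\gamma}\|\Psi_{\mathbf e}\|^2\gtrsim e^{2Nc}.
\]
For a large constant $C'$, the tuples with $\ell(\mathbf e)>e^{C'\eps N}$ are negligible in the second sum. The number of other tuples is at most $e^{5C'\eps N}(\sum_e\ell(e)^{-5})^K\lesssim1$. So some $\mathbf e$ satisfies $\ell(\mathbf e)\lesssim1$ and $\|\Psi_{\mathbf e}\|\gtrsim e^{Nc}$.

Let $\xi_a=\eta((\rho e^{i\vartheta_{z(a)}}e_a)^*)$. Then
\[
\Psi_{\mathbf e}=\frac{N^{K/2}}{\sqrt{K!}}\,G\,\E\big[X:\!\wt\xi_1\cdots\wt\xi_K\!:\big],\qquad
:\!\wt\xi_1\cdots\wt\xi_K\!:\ =\sum_{S\subset\{1,\dots,K\}}\pm\,\E\Big[\prod_{a\notin S}\wt\xi_a\Big]\prod_{a\in S}\wt\xi_a .
\]
The coefficients in the last sum are at most $C^K$, by Lemma \ref{lem:prod}. Hence $\|G\,\E[X\prod_{a\in S}\wt\xi_a]\|\gtrsim e^{Nc}$ for some $S$.

Let $k$ be $n$ minus the number of factors of $X$. Then $K\le\delta N\le k\le2\delta N$. We complete the list $(\xi_a)_{a\in S}$ to length $k$ by adding constants $1$, and relabel it. We have shown that
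\begin{equation}\label{eq:step3}
\|G\,\E[X\,\wt\xi_1\cdots\wt\xi_k]\|\gtrsim e^{Nc}.
\end{equation}
Each $\xi_i$ is as in Lemma \ref{lem:read}, and the corresponding parameters satisfy $\prod_ia_i\le(4R)^K\ell(\mathbf e)\lesssim1$.

\medskip

{\it Step 4: producing the monomial with particles.} A single approximation of $\xi_i$ would not suffice, since its error could alter the exponential rate. We use Lemma \ref{lem:read} at all dyadic precisions and take successive differences. This gives exact expansions
\[
\xi_i=\sum_{l\ge0}\la\phi_{i,l},u\ra,\qquad |\la\phi_{i,l},u\ra|\le C2^{-l},\qquad \|\phi_{i,l}\|\le C(2^la_i)^A .
\]
Insert them in (\ref{eq:step3}). Let $t_{\mathbf l}$ be the norm of the term with index $\mathbf l=(l_1,\dots,l_k)$, and let $|\mathbf l|=\sum_il_i$. By (\ref{eq:up}),
\[
t_{\mathbf l}\lesssim2^{-|\mathbf l|}e^{Nc}.
\]
On the other hand, each of the $n$ factors in this term is a deterministic linear function of $\wt u$. For the factors $y_{z_i}$ of $X$, the functional has norm at most $CR^8$. Therefore
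\[
t_{\mathbf l}\lesssim2^{A|\mathbf l|}\mathcal Z,\qquad \mathcal Z=\|G_{M'}\Pi^{\otimes M'}\E\,\wt u^{\otimes n}\| .
\]
Both bounds are uniform in $\mathbf l$. Their geometric mean, with exponent $\theta=1/(2A+2)$ on the second, gives
\[
t_{\mathbf l}\lesssim2^{-|\mathbf l|/2}e^{(1-\theta)Nc}\mathcal Z^\theta .
\]
Since $\sum_{\mathbf l}2^{-|\mathbf l|/2}\le C^k\lesssim1$, we conclude from (\ref{eq:step3}) that $\mathcal Z\gtrsim e^{Nc}$. For large $R$, Lemma \ref{lem:stab} removes $\Pi^{\otimes M'}$. Finally, (\ref{eq:lip}) replaces $G_{M'}$ by $G_n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We restore the coupling constant and set
\[
\Lambda_n(g;O,\lambda)=\frac1n\log\big\|e^{-\lambda n|\cO_n|^2}\psi_{n,t}\big\| .
\]
For fixed $O$ and $\lambda$, let $\overline\Lambda(g)$ and $\underline\Lambda(g)$ be the upper and lower limits as $n\to\infty$. Apply the preceding results to the potential $gV$ and the tuple $e^{-it\Delta}Oe^{it\Delta}$. Proposition \ref{prop:rep} and (\ref{eq:S}) give $\overline\Lambda(g)\le c$.

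The vector in Proposition \ref{prop:low} describes $n$ particles with coupling constant $g(1+\delta)$. Its weight differs from the one in $\Lambda_n$ by a factor at most $e^{C\delta n}$. Hence, for every $g>0$,
\begin{equation}\label{eq:right}
\overline\Lambda(g)\le\liminf_{g'\downarrow g}\underline\Lambda(g').
\end{equation}
For rational $r$, let $\mathcal C_r=\{g:\underline\Lambda(g)<r<\overline\Lambda(g)\}$. By (\ref{eq:right}), every $g\in\mathcal C_r$ is the left endpoint of an open interval disjoint from $\mathcal C_r$. So $\mathcal C_r$ is countable, and $\Lambda_n$ converges for all but countably many $g$.

For each $d$ and each integer norm bound, choose a countable strongly dense set of commuting tuples. Let $\mathcal C$ be the union of the exceptional sets for these tuples and for all $\lambda\in\N$. For $g\notin\mathcal C$, Lemma \ref{lem:stab} with $\Pi=1$ shows that
\[
\Lambda(O,\lambda)=\lim_{n\to\infty}\Lambda_n(g;O,\lambda)
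\]
exists for every commuting tuple $O$ and every $\lambda\in\N$. We define
\begin{equation}\label{eq:I}
I(x)=-2\inf_{\lambda\in\N}\Lambda(O-x,\lambda).
\end{equation}
With $P_n(r)=\P_{n,t}(|\cO_n-x|<r)$, we have
\[
e^{-2\lambda nr^2}P_n(r)\le e^{2n\Lambda_n(g;O-x,\lambda)}\le P_n(r)+e^{-2\lambda nr^2}.
\]
Let $n\to\infty$. Then let $r\to0$ in the first inequality and $\lambda\to\infty$ in the second. We obtain
\[
\lim_{r\to0}\limsup_{n\to\infty}\frac1n\log P_n(r)=\lim_{r\to0}\liminf_{n\to\infty}\frac1n\log P_n(r)=-I(x).
\]
These local limits give the weak large deviation principle \cite[Theorem 4.1.11]{DZ}. All the $\cO_n$ take values in one compact set, so the full principle follows and $I$ has compact level sets.
\end{proof}

\appendix

\section{A mean field model with no large deviation principle}\label{app}

Take the one-particle space $\C^2$, with Pauli matrices $\sigma_x,\sigma_z$. Let
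\[
H_N=\frac1N\sum_{i\ne j}\sigma_x^{(i)}\sigma_z^{(j)},\qquad \ph=(1,0),\qquad O=\frac{1-\sigma_z}2 .
\]
This is the countertwisting Hamiltonian of Kitagawa and Ueda \cite{KU}. The parity effect used below is reminiscent of the one known in spin tunneling \cite{LDG}.

\begin{prop}
For almost every $t\in\R$, the laws of $\cO_N$ in the states $e^{-itH_N}\ph^{\otimes N}$ do not satisfy a large deviation principle with speed $N$.
\end{prop}

\begin{proof}
Let $|k\ra$ be the normalized symmetric state with $k$ flipped spins, so that $\cO_N|k\ra=(k/N)|k\ra$. In this basis $H_N$ is tridiagonal, with off-diagonal entries
\[
b_k=\la k+1|H_N|k\ra=\frac{N-2k-1}N\sqrt{(k+1)(N-k)} .
\]
For odd $N$ we have $b_{(N-1)/2}=0$, so the event $\cO_N>1/2$ has probability zero. Any rate function would therefore be infinite at $1$. The large deviation upper bound would then force the probability of $\cO_N=1$ to decay faster than exponentially.

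For even $N$, the corner entry $\la N|e^{-itH_N}|0\ra$ is $\prod_kb_k$ times the divided difference of $e^{-itE}$ at the eigenvalues of $H_N$. These lie in $[-N,N]$. The Hermite--Genocchi formula gives
\[
|\la N|e^{-itH_N}|0\ra|=\frac{((N-1)!!)^2}{N^N}\,|t|^N|f_N(t)|\ge\frac1N\Big(\frac{|t|}e\Big)^N|f_N(t)|,
\]
where $f_N$ is the Fourier transform of a probability measure on $[-N,N]$. The function $e^{iNt}f_N(t)$ is bounded by one in the upper half plane, and is at least $e^{-2N}$ at $t=i$. By subharmonicity,
\[
\frac1\pi\int_\R\frac{-\log|f_N(t)|}{1+t^2}\,dt\le2N .
\]
Fatou's lemma shows that, for almost every $t$, the probability of $\cO_N=1$ is at least $e^{-C_tN}$ for infinitely many even $N$. This is a contradiction.
\end{proof}

\end{document}
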